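\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{Root-Exponentially Convergent Toeplitz Difference Schemes for Space Fractional Diffusion Equations with Variable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Difference operators for the left and right Riemann-Liouville derivatives are constructed on a grid that is geometrically graded toward both endpoints. Up to diagonal scaling, they are exactly Toeplitz. They are applied to the two-sided space fractional diffusion equation on a box of any dimension, with nondegenerate coefficients that may depend on all space variables and on time. The schemes are unconditionally stable for Lipschitz coefficients. If the coefficients and the source are analytic, then for every square integrable initial value the $L^2$ error at each positive time is $O(\e^{-c\sqrt N})$, with $2N+1$ points per direction. For analytic initial values the bound is uniform in time. No regularity of the solution, compatibility condition or knowledge of the boundary singularities is needed. Sufficiently smooth data give any algebraic order in space. A sine transform preconditioner solves each Crank-Nicolson step at a rate independent of all mesh parameters.

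\vskip 4pt \textbf{Keywords}: Riemann-Liouville fractional derivative, Variable coefficients, Boundary singularity, Toeplitz matrix, Root-exponential convergence.

\vskip 4pt \textbf{AMS subject classifications}: 26A33, 35R11, 65M06, 65M12, 65M70
\end{abstract}

%=====================================================================
\section{Introduction}
Space fractional diffusion equations model superdiffusive transport. In each coordinate direction, the second derivative gives way to a combination of the left and right Riemann-Liouville derivatives of order $\alpha\in(1,2)$. The two coefficients measure the rates of long jumps in the two directions, and in a heterogeneous medium they vary with position and time. One would like a scheme for this equation that is highly accurate, unconditionally stable, and cheap to apply although its matrix is dense.

Meerschaert and Tadjeran \cite{MT} obtained stable first order schemes from the shifted Gr\"unwald formula. Tian, Zhou and Deng \cite{TZD} reached second order with their weighted and shifted Gr\"unwald difference (WSGD) operators, and proved stability and convergence for constant coefficients in one and two dimensions. They found that their third order formula is not unconditionally stable, and they treated variable coefficients only by experiment. Fourth order schemes followed in \cite{CD}. All of these are built from Toeplitz matrices, which can be applied by the fast Fourier transform (FFT) \cite{WWS}. Second order schemes with variable coefficients are analysed in \cite{LNS,She,VL}; in \cite{VL}, for instance, the ratio of the two coefficients is required to be convex or concave and to have small oscillation.

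The error bounds in this line of work assume a smooth exact solution, and this assumption generally fails. Already for constant coefficients and a constant source, the steady solution is a multiple of $x^{\mu}(1-x)^{\alpha-\mu}$, where $\mu\in[\alpha-1,1]$ depends on the ratio of the coefficients \cite{EHR}. Extrapolation \cite{HC} and weighted spectral methods \cite{HLZ} recover accuracy by using this exponent. With variable coefficients in several dimensions, however, the ratio changes along the boundary and in time. Graded meshes \cite{CHSY} need less information, but in general they destroy the Toeplitz structure; Jia and Wang \cite{JW} keep it blockwise on a composite mesh. Root-exponential rates on geometric meshes are known for steady two-sided problems in one dimension \cite{MS}, and for the $hp$ finite element approximation of the fractional Laplacian on intervals and polygons \cite{FMMS1,FMMS2}.

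In this paper we show that high accuracy for the true solution, general variable coefficients and Toeplitz structure can be had together. The setting is a box of any dimension, with coefficients that need not be proportional, separable or independent of time. The main results, Theorems \ref{thm:rough} and \ref{thm:full}, give an error $O(\e^{-ct\sqrt N})$ at time $t$ for analytic coefficients and source and for an arbitrary initial value in $L^2$. Accuracy $\varepsilon$ at the final time therefore requires $O(|\log\varepsilon|^{2d+2})$ space-time unknowns in dimension $d$. To our knowledge, no convergence faster than algebraic was known for this problem under assumptions on the data alone.

The starting point is that both fractional derivatives become weighted convolutions in the variable $y=\log(x/(1-x))$. This combines two known facts: their Mellin transform formula \cite{SKM}, and the M\"obius covariance of the kernel, used for example in \cite{LS}. The variable $y$ and the root-exponential rate are familiar from Stenger's sinc methods \cite{St}, and sinc bases on uniform grids have been used for the fractional Laplacian \cite{ADS}. The analysis adapts the filtering of Fourier methods \cite{KO}, the parameter trick of Angenent \cite{An}, the exponential weights of Combes and Thomas \cite{CT}, duality arguments for nonsmooth data \cite{LR}, and geometric time meshes \cite{SS}.

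Section 2 constructs the difference operators and proves a G\aa rding inequality for them. Section 3 establishes the regularity of the solution and the convergence of the space discretization. Section 4 treats time stepping and the linear systems. Section 5 gives analytical examples, including a matching lower bound, and Section 6 concludes.

%=====================================================================
\section{Toeplitz Approximations for Riemann-Liouville Fractional Derivatives}
In this section $1<\alpha<2$ and $\beta=\alpha/2$. We write $\hat\phi(\xi)=\int\e^{-\ii\xi y}\phi(y)\dd y$, $D=-\ii\partial_y$ and $\langle\xi\rangle=1+|\xi|$. The operator $n(D)$ multiplies $\hat\phi$ by $n(\xi)$.

\begin{definition}[\cite{SKM}]
The left and right Riemann-Liouville derivatives on $(0,1)$ are
\[
{}_0D_x^\alpha u=\frac{1}{\Gamma(2-\alpha)}\frac{\mathrm d^2}{\mathrm dx^2}\int_0^x\frac{u(x')\dd x'}{(x-x')^{\alpha-1}},\qquad
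{}_xD_1^\alpha u=\frac{1}{\Gamma(2-\alpha)}\frac{\mathrm d^2}{\mathrm dx^2}\int_x^1\frac{u(x')\dd x'}{(x'-x)^{\alpha-1}}.
\]
\end{definition}

\subsection{Reduction to a Convolution}
We regard functions of $x\in(0,1)$ as functions of $y\in\R$ through
\begin{equation}\label{eq:map}
x=\frac1{1+\e^{-y}},\qquad \omega(y)=\frac{\mathrm dx}{\mathrm dy}=x(1-x)=\Big(2\cosh\frac y2\Big)^{-2}.
\end{equation}

\begin{theorem}\label{thm:conv}
Let $m(\xi)=\Gamma(\frac{1+\alpha}2+\ii\xi)/\Gamma(\frac{1-\alpha}2+\ii\xi)$. For $u\in C_c^\infty(0,1)$,
\[
{}_0D_x^\alpha u=\omega^{-\frac{1+\alpha}2}\,m(D)\big(\omega^{\frac{1-\alpha}2}u\big),\qquad
{}_xD_1^\alpha u=\omega^{-\frac{1+\alpha}2}\,m(-D)\big(\omega^{\frac{1-\alpha}2}u\big).
\]
\end{theorem}
\begin{proof}
For fixed $x$, both sides of the first identity are holomorphic in $-1<\re\alpha<2$, so it suffices to take $-1<\alpha<0$. The left side is then $\Gamma(-\alpha)^{-1}\int_0^x(x-x')^{-1-\alpha}u(x')\dd x'$. Since
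\[
x-x'=2\sinh\frac{y-y'}2\,\sqrt{\omega(y)\omega(y')},
\]
it equals $\omega^{-(1+\alpha)/2}$ times the convolution of $\omega^{(1-\alpha)/2}u$ with the integrable kernel $\Gamma(-\alpha)^{-1}(2\sinh\frac s2)^{-1-\alpha}\mathbf 1_{s>0}$. The Fourier transform of this kernel is the beta integral
\[
\frac1{\Gamma(-\alpha)}\int_0^\infty\e^{-(\frac{1+\alpha}2+\ii\xi)s}(1-\e^{-s})^{-1-\alpha}\dd s=m(\xi).
\]
The second identity follows because $x\mapsto1-x$ corresponds to $y\mapsto-y$.
\end{proof}

\begin{lemma}\label{lem:symbol}
On $\R$ we have $m=-m^e+\ii m^o$, where $m^e$ is real and even, $m^o$ is real and odd, and
\[
c\langle\xi\rangle^\alpha\le m^e(\xi)\le|m(\xi)|\le C\langle\xi\rangle^\alpha,\qquad |m'(\xi)|\le C\langle\xi\rangle^{\alpha-1}.
\]
Moreover, $m$ is holomorphic and $|m(\xi)|\le C\langle\xi\rangle^\alpha$ in the strip $|\operatorname{Im}\xi|\le1$.
\end{lemma}
\begin{proof}
For real $\xi$, the reflection formula gives
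\[
m(\xi)=\frac1\pi\Big|\Gamma\Big(\frac{1+\alpha}2+\ii\xi\Big)\Big|^2\Big(\cos\frac{\pi\alpha}2\cosh\pi\xi+\ii\sin\frac{\pi\alpha}2\sinh\pi\xi\Big),
\]
and $\cos\frac{\pi\alpha}2<0$. The nearest pole of $m$ is $\ii(1+\alpha)/2$. The bounds follow from Stirling's formulas for $\Gamma$ and $\Gamma'/\Gamma$.
\end{proof}

\subsection{The Logistic Toeplitz Difference Operators}
Let $L$ and $Y$ be positive integers, $h=1/L$ and $N=LY$. The grid is
\[
y_j=jh,\qquad x_j=(1+\e^{-jh})^{-1},\qquad \omega_j=x_j(1-x_j),\qquad |j|\le N.
\]
Let $m_h=-m_h^e+\ii m_h^o$ be the $2\pi/h$-periodic function given for $|\xi|\le\pi/h$ by
\[
m_h^e(\xi)=m^e(\xi),\qquad m_h^o(\xi)=m^o(\xi)\min\{1,\,2-2h|\xi|/\pi\}.
\]
The last factor removes the jump of the odd part at $\pm\pi/h$. The weights
\[
w_k^{(\alpha)}=\frac h{2\pi}\int_{-\pi/h}^{\pi/h}m_h(\xi)\e^{\ii kh\xi}\dd\xi
\]
are real and depend only on $\alpha$, $h$ and $k$. We define the \emph{logistic Toeplitz difference} (LTD) operators by
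\begin{equation}\label{eq:LTD}
({}_L\mathcal T^\alpha U)_j=\omega_j^{-\frac{1+\alpha}2}\sum_{|k|\le N}w^{(\alpha)}_{j-k}\,\omega_k^{\frac{1-\alpha}2}U_k,\qquad
({}_R\mathcal T^\alpha U)_j=\omega_j^{-\frac{1+\alpha}2}\sum_{|k|\le N}w^{(\alpha)}_{k-j}\,\omega_k^{\frac{1-\alpha}2}U_k.
\end{equation}
Each is applied in $O(N\log N)$ operations by the FFT.

The continuous and discrete operators can be analysed together. For $h>0$, functions live on $h\Z$, the inner product is $h\sum_j\phi_j\overline{\psi_j}$, and $\langle\xi\rangle_h=1+\operatorname{dist}(\xi,\frac{2\pi}h\Z)$. The value $h=0$ stands for $L^2(\R)$, with $m_0=m$ and $\langle\xi\rangle_0=\langle\xi\rangle$. A \emph{test function} has compact support, and is smooth if $h=0$. All constants are independent of $h$. By Lemma \ref{lem:symbol}, $m_h$ is locally Lipschitz and
\begin{equation}\label{eq:mh}
c\langle\xi\rangle_h^\alpha\le m_h^e\le|m_h|\le C\langle\xi\rangle_h^\alpha,\qquad |m_h'|\le C\langle\xi\rangle_h^{\alpha-1},\qquad m_h(\xi)=m(\xi)\ \text{ if }h|\xi|\le1.
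\end{equation}
Put $|\phi|_s=\|\langle D\rangle_h^s\phi\|$ and $\rho=\omega^{-\beta}$. The norm $|\phi|_1$ is equivalent to $\|\phi\|$ plus the norm of the first difference quotient, or of $\phi'$ if $h=0$. The product rule and interpolation between $s=0$ and $s=1$ give
\begin{equation}\label{eq:mult}
|b\phi|_\beta\le C\|b\|_{L^\infty}^{1-\beta}\|b\|_{W^{1,\infty}}^{\beta}|\phi|_\beta .
\end{equation}

\begin{lemma}\label{lem:comm}
Let $n$ be $m_h^e$ or $m_h^o$, and let $b$ be a real function with $|b'|+|b''|+|b'''|\le C_b\,\omega$. For every $\varepsilon>0$ there is $C=C(\alpha,C_b,\varepsilon)$ such that all test functions satisfy
\[
|([b,n(D)]\phi,\psi)|\le\varepsilon|\phi|_\beta|\psi|_\beta+C\big(\|\rho^{-1}\phi\|\,|\psi|_\beta+|\phi|_\beta\|\rho^{-1}\psi\|\big).
\]
\end{lemma}
\begin{proof}
We have
\[
b(y)=b(0)+\frac1{2\pi}\int\widehat{b'}(\theta)\frac{\e^{\ii\theta y}-1}{\ii\theta}\dd\theta,\qquad [\e^{\ii\theta y},n(D)]=\e^{\ii\theta y}\big(n(D)-n(D+\theta)\big).
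\]
Since $\alpha-1<\beta<1$, \eqref{eq:mh} gives $|n(\xi+\theta)-n(\xi)|\le C|\theta|\langle\theta\rangle\langle\xi\rangle_h^\beta$. Also $\int\langle\theta\rangle|\widehat{b'}|\le C\|b'\|_{H^2}$, and the commutator is skew-symmetric. Hence
\begin{equation}\label{eq:comm}
|([b,n(D)]\phi,\psi)|\le C\|b'\|_{H^2}\min\big\{|\phi|_\beta\|\psi\|,\ \|\phi\|\,|\psi|_\beta\big\}.
\end{equation}

Take $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. For $R\ge1$, define $b_R$ by $b_R=b$ on $(-\infty,-R]$ and
\[
b_R'=(1-\chi(y/R))\,b'+\frac{\chi(y/R)}{R\int\chi}\int\chi(s/R)b'(s)\dd s .
\]
Then $b_R=b$ for $|y|\ge R$, and $\|b_R'\|_{H^2}\le CC_bR^{-1/2}$. Split $\phi=\phi_0+\phi_1$ with $\phi_0=\chi(y/2R)\phi$, and split $\psi$ in the same way. As $\phi_1$ and $\psi_1$ vanish for $|y|\le R$,
\[
([b,n(D)]\phi,\psi)=([b,n(D)]\phi_0,\psi)+([b,n(D)]\phi_1,\psi_0)+([b_R,n(D)]\phi_1,\psi_1).
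\]
Apply \eqref{eq:comm} to each term. We have $\|\phi_0\|\le\rho(2R)\|\rho^{-1}\phi\|$ and, by \eqref{eq:mult}, $|\phi_1|_\beta\le C|\phi|_\beta$ uniformly in $R$. The same holds for $\psi$. It remains to take $R$ large.
\end{proof}

\begin{theorem}\label{thm:garding}
Let $K^\pm\ge0$ be Lipschitz functions of $x$ with constant $1/\kappa$, and let $\kappa\le K^++K^-\le1/\kappa$. There are $c_0,C_0>0$, depending only on $\alpha$ and $\kappa$, such that all test functions satisfy
\[
-\re\big(K^+m_h(D)\phi+K^-m_h(-D)\phi,\ \phi\big)\ge c_0|\phi|_\beta^2-C_0\|\rho^{-1}\phi\|^2.
\]
\end{theorem}
\begin{proof}
We have $|\partial_yK^\pm|\le\omega/\kappa$. Mollify $K^\pm$ in $y$ at a scale $\delta\le1$. By \eqref{eq:mh} and \eqref{eq:mult}, this changes the left side by at most $C\delta^{1-\beta}|\phi|_\beta^2$. For the mollified coefficients put $a=(K^++K^-)^{1/2}$ and $b=K^+-K^-$. Both satisfy the hypothesis of Lemma \ref{lem:comm} with a constant depending on $\delta$, because $\omega(y+s)\le\e^{|s|}\omega(y)$. The functions $a$ and $1/a$ are bounded in $W^{1,\infty}$ independently of $\delta$. The mollified left side is
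\begin{align*}
\re\big((a^2m_h^e(D)-\ii b\,m_h^o(D))\phi,\phi\big)\ge{}&(m_h^e(D)a\phi,a\phi)\\
&-|([a,m_h^e(D)]\phi,a\phi)|-\tfrac12|([b,m_h^o(D)]\phi,\phi)|.
\end{align*}
The first term on the right is at least $c|a\phi|_\beta^2\ge3c_0|\phi|_\beta^2$, with $c_0$ independent of $\delta$. Fix $\delta$ so that $C\delta^{1-\beta}\le c_0$. By Lemma \ref{lem:comm} and Young's inequality, the two commutator terms add up to at most $c_0|\phi|_\beta^2+C_0\|\rho^{-1}\phi\|^2$.
\end{proof}

%=====================================================================
\section{Space Fractional Diffusion Equation in Any Dimension}
Let $Q=(0,1)^d$ and $1<\alpha_i<2$. Other boxes and time intervals are covered by scaling. We consider
\begin{equation}\label{eq:pde}
\begin{cases}
\partial_tu=\sum_{i=1}^d\big(K_i^+(x,t)\,{}_0D_{x_i}^{\alpha_i}u+K_i^-(x,t)\,{}_{x_i}D_1^{\alpha_i}u\big)+f(x,t),&(x,t)\in Q\times(0,1],\\
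u(x,t)=0,&(x,t)\in\partial Q\times(0,1],\\
u(x,0)=u_0(x),&x\in Q,
\end{cases}
\end{equation}
with $f$ bounded and measurable and $u_0\in L^2(Q)$. The following hypothesis is assumed from now on.
\begin{itemize}
\item[(H1)] The $K_i^\pm$ are measurable and nonnegative, $\kappa\le K_i^++K_i^-\le1/\kappa$, and $K_i^\pm$ is Lipschitz in $x_i$ with constant $1/\kappa$.
\end{itemize}
Apply \eqref{eq:map} in each coordinate. For $B\ge1$, let $\cA_B$ be the set of functions $F$ of $(y,t)\in\R^d\times[0,1]$, or of $y$ alone, such that $|\partial_{y,t}^\nu F|\le B^{|\nu|+1}|\nu|!$ for all multi-indices $\nu$. Root-exponential convergence will be proved under the hypothesis
\begin{itemize}
\item[(H2)] $K_i^\pm\in\cA_B$ and $f\in\cA_B$.
\end{itemize}
Every function analytic on $\overline Q\times[0,1]$ belongs to some $\cA_B$, since \eqref{eq:map} maps a thin strip into a small complex neighbourhood of $[0,1]$. So do the powers $x_i^a$ and $(1-x_i)^a$ with $a\ge0$.

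Put $\beta_i=\alpha_i/2$, $\rho_i=\omega(y_i)^{-\beta_i}$ and $\varpi=\prod_i\omega(y_i)^{1/2}$. Multiplication by $\varpi$ is an isometry from $L^2(Q)$ onto $L^2(\R^d)$. Let $m_{i,h}$ be the symbol $m_h$ of order $\alpha_i$, and write $m_i=m_{i,0}$. On $h\Z^d$, or on $\R^d$ if $h=0$, define
\begin{equation}\label{eq:A}
A_h(t)=\lambda-\sum_{i,\pm}K_i^\pm\,\rho_i\,m_{i,h}(\pm D_i)\,\rho_i,\qquad \|\phi\|_\cH^2=\sum_i\|\langle D_i\rangle_h^{\beta_i}\rho_i\phi\|^2\ge\|\phi\|^2.
\end{equation}
Here $\lambda\ge dC_0$ is fixed, and $c_0,C_0$ are constants for which Theorem \ref{thm:garding} holds with every $\alpha_i$. Applying that theorem and \eqref{eq:mult} along coordinate lines gives
\begin{equation}\label{eq:coer}
\re(A_h\phi,\phi)\ge c_0\|\phi\|_\cH^2,\qquad |(A_h\phi,\psi)|\le C\|\phi\|_\cH\|\psi\|_\cH .
\end{equation}
Below, $c$ and $C$ depend only on $d$, the $\alpha_i$, $\kappa$, $\lambda$ and the stated bounds on the data.

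By Theorem \ref{thm:conv}, the substitution $v=\e^{-\lambda t}\varpi u$, $g=\e^{-\lambda t}\varpi f$ turns \eqref{eq:pde} into
\begin{equation}\label{eq:v}
v'+A_0(t)v=g,\qquad v(0)=\varpi u_0.
\end{equation}
Let $\cH$ be the completion of $C_c^\infty(\R^d)$ in the norm \eqref{eq:A}, and $\cH'$ its dual. By Lions' theorem on bounded coercive forms \cite{LM}, the equation on $[r,1]$, with any $v(r)\in L^2$ and $g\in L^2(r,1;\cH')$, has a unique solution in $L^2(r,1;\cH)\cap H^1(r,1;\cH')$. It is continuous into $L^2$ and satisfies
\begin{equation}\label{eq:energy}
\|v(t)\|^2+c_0\int_r^t\|v\|_\cH^2\le\|v(r)\|^2+c_0^{-1}\int_r^t\|g\|_{\cH'}^2 .
\end{equation}
This is the usual weak solution of \eqref{eq:pde}. Indeed, for $u\in C_c^\infty(Q)$, Theorem \ref{thm:conv} and Lemma \ref{lem:symbol} show that $\|\varpi u\|_\cH^2$ is equivalent to $-\sum_i\re({}_0D_{x_i}^{\alpha_i}u,u)_{L^2(Q)}$, the energy of Ervin and Roop \cite{ER}.

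\subsection{Regularity}
For $z=(s,\eta)\in\R^d\times\ii\R^d$ let $T_z\phi(y)=\e^{\eta\cdot y}\phi(y+s)$. For $\sigma>0$, we write $\phi\in\cG_\sigma$ if $z\mapsto T_z\phi$ extends to a bounded holomorphic $L^2$-valued function on $\{z\in\mathbb C^{2d}:|z|_\infty<\sigma\}$. The supremum of its norm is $\|\phi\|_{\cG_\sigma}$. We set $\cG_0=L^2$. The identity theorem, applied in the space of distributions, and Cauchy's inequalities give
\begin{equation}\label{eq:G}
\|\e^{\sigma|\xi|_\infty/2}\hat\phi\|\le C\|\phi\|_{\cG_\sigma},\qquad
\|\e^{\eta\cdot y}\partial^\nu\phi\|\le\nu!\,\sigma^{-|\nu|}\|\phi\|_{\cG_\sigma}\quad(|\eta|_\infty<\sigma).
\end{equation}
Since $|\varpi(y+s)|\le C\e^{-|y|_1/2}$ for small complex $s$, there is $\sigma_*\in(0,1]$ such that $\|\varpi F(\cdot,t)\|_{\cG_{\sigma_*}}\le C$ for all $F\in\cA_B$.

\begin{theorem}\label{thm:reg}
\begin{itemize}
\item[(1)] Let $K_i^\pm$, $f$ and $u_0$ have bounded $y$-derivatives up to order $n+2$. Then for all sufficiently small $\eta\in\R^d$,
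\[
\e^{\eta\cdot y}v\in C([0,1];H^n),\qquad \e^{\eta\cdot y}\rho_iv\in L^2(0,1;H^n).
\]
\item[(2)] Under (H2) there is $\epsilon\in(0,\frac14]$ with the following property. If $v'+A_0v=g$ on $[r,1]$, $0\le\sigma\le1$ and $\sigma_t=\epsilon(\sigma+t-r)$, then
\[
\sup_t\|v(t)\|_{\cG_{\sigma_t}}+\sum_i\Big(\int_r^1\|\rho_iv(t)\|_{\cG_{\sigma_t}}^2\dd t\Big)^{1/2}\le C\Big(\|v(r)\|_{\cG_\sigma}+\sup_t\|g(t)\|_{\cG_{\sigma_*}}\Big).
\]
\end{itemize}
\end{theorem}
\begin{proof}
Take $\varphi(t)=1$ and $r=0$ in case (1), and $\varphi(t)=\sigma+t-r$ in case (2). For $z\in\R^d\times\ii\R^d$, the function $v_z(t)=T_{\varphi(t)z}v(t)$ lies in $L^2(r,1;\cH)$ and solves
\begin{equation}\label{eq:vz}
v_z'+A^zv_z=T_{\varphi z}g,\qquad v_z(r)=T_{\varphi(r)z}v(r),
\end{equation}
in the sense of distributions, where
\begin{align*}
A^z={}&\lambda-\varphi'\,\big(\eta\cdot y+s\cdot(\nabla-\varphi\eta)\big)\\
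&-\sum_{i,\pm}K_i^\pm(y+\varphi s,t)\,\rho_i(y_i+\varphi s_i)\,m_i\big(\pm(D_i+\ii\varphi\eta_i)\big)\,\rho_i(y_i+\varphi s_i).
\end{align*}
The operators $y_i$ and $\partial_i$ are bounded from $\cH$ to $\cH'$, because $|y_i|\le C\rho_i$, $\rho_i^{-1}\in W^{1,\infty}$ and $\beta_i>\frac12$. For small complex $z$, the quotient
\[
\frac{\rho_i(y_i+\varphi s_i)}{\rho_i(y_i)}=\Big(\cosh\frac{\varphi s_i}2+\tanh\frac{y_i}2\sinh\frac{\varphi s_i}2\Big)^{\alpha_i}
\]
is bounded and holomorphic with values in $W^{1,\infty}$. Under (H2), so is $K_i^\pm(\cdot+\varphi s,t)$. By Lemma \ref{lem:symbol}, the function $\langle\xi\rangle^{-\alpha_i}m_i(\pm(\xi+\ii\varphi\eta_i))$ is bounded and holomorphic with values in $L^\infty$. All bounds are uniform in $t$, $r$ and $\sigma$.

In case (2), \eqref{eq:mult} now shows that $A^z-A_0:L^2(r,1;\cH)\to L^2(r,1;\cH')$ is holomorphic in $z$, with norm $O(|z|)$. Move this operator to the right side of \eqref{eq:vz}, and solve by \eqref{eq:energy} and a Neumann series. If $\epsilon\le\sigma_*/4$ is small, the solution exists and is unique for $|z|_\infty<2\epsilon$. It is holomorphic in $z$ with values in $C([r,1];L^2)\cap L^2(r,1;\cH)$, and it is bounded by the right side of the claimed estimate. By uniqueness it extends $v_z$. This bounds the first term.

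Next, $T_{\varphi z}(\rho_iv)=\rho_i(y_i+\varphi s_i)v_z$ is bounded and holomorphic with values in $L^2(r,1;L^2)$. Let $a_\nu(t)$ be its Taylor coefficients at $z=0$. For almost every $t$ we have $\|\rho_iv(t)\|_{\cG_{\sigma_t}}\le\sum_\nu\epsilon^{|\nu|}\|a_\nu(t)\|$. Cauchy's inequalities bound this sum in $L^2(r,1)$, which proves (2).

In case (1), keep $s$ real. The map $s\mapsto K_i^\pm(\cdot+s,t)\in W^{1,\infty}$ is of class $C^n$, uniformly in $t$. The same Neumann series gives a solution that is $C^n$ in $s$ and holomorphic in $\eta$. It equals $\e^{\eta\cdot y}v(y+s,t)$ for imaginary $\eta$, hence for all small $\eta$. Differentiating $v_z$ and $\rho_i(y_i+s_i)v_z$ at $s=0$ proves (1).
\end{proof}

\subsection{LTD scheme}
Let $\Lambda=\{jh:j\in\Z^d,\ |j|_\infty\le N\}$. A \emph{grid function} is a function on $h\Z^d$ that vanishes outside $\Lambda$. Discrete dual norms $\|\cdot\|_{\cH'}$ are taken against grid functions. Replacing each derivative in \eqref{eq:pde} by \eqref{eq:LTD} in the corresponding direction gives the LTD scheme
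\begin{equation}\label{eq:scheme}
\frac{\mathrm dU_j}{\mathrm dt}=\sum_{i=1}^d\Big(K_i^+(x_j,t)\,({}_L\mathcal T_i^{\alpha_i}U)_j+K_i^-(x_j,t)\,({}_R\mathcal T_i^{\alpha_i}U)_j\Big)+f(x_j,t),\qquad|j|_\infty\le N.
\end{equation}
Write $\phi^\sharp$ for the samples of $\phi$ on $h\Z^d$. In terms of $V=\e^{-\lambda t}\varpi U$, the scheme reads
\begin{equation}\label{eq:V}
V'+A_h(t)V=g^\sharp\quad\text{on }\Lambda.
\end{equation}

Let $S_j(y)=\prod_l\operatorname{sinc}(y_l/h-j_l)$, where $\operatorname{sinc}a=\sin(\pi a)/(\pi a)$. The cardinal series $\cJ Z=\sum_jZ_jS_j$ maps $\ell^2(h\Z^d)$ isometrically onto the functions with spectrum in $[-\pi/h,\pi/h]^d$. Let $P\phi$ be the grid function with values $h^{-d}(\phi,S_j)$ on $\Lambda$. Then $\|P\|\le1$, and $P\cJ Z=Z$ for grid functions. The initial value and the numerical solution are
\[
V(0)=Pv(0),\qquad u_h=\e^{\lambda t}\varpi^{-1}\cJ V.
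\]
Thus $u_h$ interpolates the values $U_j$, and $\|u-u_h\|_{L^2(Q)}=\e^{\lambda t}\|v-\cJ V\|$.

\subsection{Stability and Convergence}
By \eqref{eq:coer}, the energy estimate \eqref{eq:energy} holds for \eqref{eq:V} as well, for all $h$ and $N$. To measure the consistency error we use
\[
\cE(\phi)=\|\mathbf 1_{\{|D|_\infty>1/h\}}\phi\|_{H^{d+2}}+\inf_{0\le\gamma\le1}\ \e^{-\gamma Y}\max_{l,\pm}\|\e^{\pm\gamma y_l}\phi\|_{H^{d+2}} .
\]
For $Y=L$ and $0<\sigma\le1$, \eqref{eq:G} gives
\begin{equation}\label{eq:EG}
\cE(\phi)\le C\sigma^{-d-2}\e^{-\sigma L/4}\|\phi\|_{\cG_\sigma}.
\end{equation}
Let $\zeta$ be a cutoff with $0\le\zeta\le1$, equal to $1$ for $|y|_\infty\le Y-\frac12$ and to $0$ for $|y|_\infty\ge Y$, whose derivatives are bounded independently of $Y$. The inequality $h\sum_j|\phi(jh)|^2\le2\|\phi\|^2+2h^2\|\phi'\|^2$, used in each variable, gives
\begin{equation}\label{eq:sample}
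\|\phi^\sharp\|\le C\|\phi\|_{H^d}.
\end{equation}
The map $\phi\mapsto\cJ\phi^\sharp$ reproduces the frequencies $|\xi|_\infty\le1/h$. Consequently
\begin{equation}\label{eq:interp}
\|\phi-\cJ\phi^\sharp\|+\|(1-\zeta)\phi\|_{H^{d+2}}+\|\phi-\cJ(\zeta\phi)^\sharp\|\le C\cE(\phi).
\end{equation}

\begin{lemma}\label{lem:error}
Let the $K_i^\pm$ have bounded $y$-derivatives up to order $d$. If $v'+A_0v=g$ on $[r,1]$, and $V$ solves \eqref{eq:V} with $V(r)=Pv(r)$, then
\[
\sup_t\|v-\cJ V\|^2\le C\sup_t\cE(v)^2+C\int_r^1\Big(\cE(g)^2+\sum_i\cE(\rho_iv)^2\Big)\dd t.
\]
\end{lemma}
\begin{proof}
We may assume that the right side is finite. Then $v'\in L^2(r,1;H^d_{\rm loc})$, so the equation can be sampled. The grid function $Z=(\zeta v)^\sharp-V$ satisfies, on $\Lambda$,
\[
Z'+A_hZ=\big[A_hv^\sharp-(A_0v)^\sharp\big]-A_h((1-\zeta)v)^\sharp+\big((1-\zeta)(A_0v-g)\big)^\sharp .
\]
We bound the three terms in $\cH'$. Put $v_i=\rho_iv$, and note that $\|K_i^\pm\rho_iF\|_{\cH'}\le C\|F\|$. A multiplier with a Lipschitz $2\pi/h$-periodic symbol is an absolutely convergent sum of lattice shifts, so it commutes with sampling.

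By \eqref{eq:sample} and \eqref{eq:mh}, the first term is bounded by
\[
C\sum_{i,\pm}\|(m_{i,h}-m_i)(\pm D_i)v_i\|_{H^d}\le C\sum_i\cE(v_i).
\]
By \eqref{eq:coer}, \eqref{eq:sample} and \eqref{eq:interp}, the second is bounded by $C\sum_i\|(1-\zeta)v_i\|_{H^{d+1}}\le C\sum_i\cE(v_i)$. For the third, let $\eta$ be $\pm\gamma$ times a coordinate vector. Lemma \ref{lem:symbol} and a shift of contour give
\[
\e^{\eta\cdot y}m_i(\pm D_i)v_i=m_i\big(\pm(D_i+\ii\eta_i)\big)(\e^{\eta\cdot y}v_i),
\]
and therefore $\|(1-\zeta)m_i(\pm D_i)v_i\|_{H^d}\le C\cE(v_i)$. Since also $|v|\le|v_1|$, the third term is bounded by $C\cE(g)+C\sum_i\cE(v_i)$.

Finally, $Z(r)=P(\cJ(\zeta v)^\sharp-v)(r)$ and $v-\cJ V=v-\cJ(\zeta v)^\sharp+\cJ Z$. The energy estimate for $Z$ and \eqref{eq:interp} complete the proof.
\end{proof}

\begin{theorem}\label{thm:smooth}
\begin{itemize}
\item[(1)] Let $k\ge1$ be an integer, and let $K_i^\pm$, $f$ and $u_0$ have bounded $y$-derivatives up to order $k+d+4$. Then
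\[
\sup_{0\le t\le1}\|u(t)-u_h(t)\|_{L^2(Q)}\le C(h^k+\e^{-cY}).
\]
With $Y=\lceil(k/c)\log L\rceil$, the error is $O((\log N/N)^k)$.
\item[(2)] Let (H2) hold, $u_0\in\cA_B$ and $Y=L$, so that $N=L^2$. Then
\[
\sup_{0\le t\le1}\|u(t)-u_h(t)\|_{L^2(Q)}\le C\e^{-c\sqrt N}.
\]
\end{itemize}
\end{theorem}
\begin{proof}
For (1), the first part of $\cE(\phi)$ is at most $Ch^k\|\phi\|_{H^{k+d+2}}$. Combine Lemma \ref{lem:error} with Theorem \ref{thm:reg}(1) for $n=k+d+2$. For (2), combine Lemma \ref{lem:error} and \eqref{eq:EG} with Theorem \ref{thm:reg}(2) for $r=0$ and $\sigma=\sigma_*$.
\end{proof}

\begin{remark}
Bounded $x$-derivatives imply bounded $y$-derivatives of the same order, and $u_0$ need not vanish on $\partial Q$. In Theorem \ref{thm:smooth} one may also start from the point values $U_j(0)=u_0(x_j)$, since then $\|Z(0)\|\le\|((1-\zeta)v(0))^\sharp\|$ in the proof of Lemma \ref{lem:error}.
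\end{remark}

We now remove all smoothness assumptions on the initial value.

\begin{theorem}\label{thm:rough}
Let (H2) hold and $Y=L$. For every $u_0\in L^2(Q)$ and $0\le t\le1$,
\[
\|u(t)-u_h(t)\|_{L^2(Q)}\le C\e^{-ct\sqrt N}\|u_0\|_{L^2(Q)}+C\e^{-c\sqrt N}.
\]
\end{theorem}
\begin{proof}
By linearity and Theorem \ref{thm:smooth}(2), we may take $f=0$. For $\phi\in L^2(\R^d)$ let $v$ and $V$ be the solutions with $v(r)=\phi$ and $V(r)=P\phi$. Define
\[
S(t,r)\phi=v(t),\qquad S_h(t,r)\phi=\cJ V(t),\qquad E=S-S_h.
\]
Both $S$ and $S_h$ are contractions and obey the composition law for $r\le s\le t$. We must show that $\|E(t,0)\|\le C\e^{-ctL}$. Since $\|E\|\le2$, we may assume that $L$ is large.

\emph{Step 1: analytic data and adjoints.} Theorem \ref{thm:reg}(2), Lemma \ref{lem:error} and \eqref{eq:EG} give, for $0<\sigma\le1$,
\begin{equation}\label{eq:two}
\|E(t,r)\phi\|\le C\sigma^{-d-2}\e^{-c\sigma L}\|\phi\|_{\cG_\sigma},\qquad \|S(t,r)\phi\|_{\cG_{\epsilon(t-r)}}\le C\|\phi\|.
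\end{equation}
The same bounds hold for $E(t,r)^*$ and $S(t,r)^*$. Indeed, the adjoints are the solution operators of the time-reversed problems with
\[
A_h^*=\lambda-\sum_{i,\pm}\rho_i\,m_{i,h}(\mp D_i)\,K_i^\pm\rho_i\qquad(h\ge0).
\]
This operator satisfies \eqref{eq:coer}, and the position of $K_i^\pm$ plays no role in the proof of Theorem \ref{thm:reg}. In Lemma \ref{lem:error}, the functions $K_i^\pm\rho_iv$ appear in addition to $\rho_iv$. They obey the same bounds, since by (H2) multiplication by $K_i^\pm$ is uniformly bounded on $\cG_{\sigma_t}$.

\emph{Step 2: an algebraic bound.} We claim that for some $c_1>0$,
\begin{equation}\label{eq:alg}
\|E(t,r)\|\le CL^{-c_1}\qquad\text{if }t-r\ge1/L.
\end{equation}
Let $\beta=\min_i\beta_i>\frac12$, fix $\theta\in(\frac1{2\beta},1)$, and put
\[
R=L^\theta,\qquad \Pi\psi=\e^{-|y|^2/R}\,\mathbf 1_{\{|D|_\infty\le R\}}\psi.
\]
For $|z|_\infty<1$, the operator $T_z$ turns the Gaussian into a function bounded by $C\e^{dR/4}$, and the complex shift multiplies the norm of the band-limited factor by at most $\e^{dR}$. Thus $\|\Pi\psi\|_{\cG_1}\le C\e^{2dR}\|\psi\|$. As $R=o(L)$, Step 1 and \eqref{eq:EG} yield
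\begin{equation}\label{eq:Pi}
\|E\,\Pi\psi\|+\|E^*\Pi\psi\|+\cE(\Pi\psi)\le C\e^{-cL}\|\psi\|.
\end{equation}
Where $|y|_\infty\le R^{1/4}$ we have $1-\e^{-|y|^2/R}\le dR^{-1/2}$. Elsewhere some $\rho_i$ exceeds $\exp(R^{1/4}/2)$. Moreover, $\|\langle D_i\rangle^{\beta_i}\psi\|\le C\|\psi\|_\cH$ by \eqref{eq:mult}. Hence
\[
\|\psi-\Pi\psi\|\le CR^{-1/2}\|\psi\|+CR^{-\beta}\|\psi\|_\cH .
\]
For a grid function $Z$, the same argument on the lattice bounds $\|Z-(\Pi\cJ Z)^\sharp\|$. Together with \eqref{eq:interp} and \eqref{eq:Pi}, this gives
\[
\|\cJ Z-\Pi\cJ Z\|\le CR^{-1/2}\|Z\|+CR^{-\beta}\|Z\|_\cH .
\]

Now let $\|\phi\|=1$. By the energy estimates there is $s\in(r,r+1/L)$ with $\|v(s)\|_\cH+\|V(s)\|_\cH\le CL^{1/2}$. Put $\psi=E(s,r)\phi=v(s)-\cJ V(s)$. Since $\theta\beta>\frac12$, the last two bounds show that $\|v(s)-\Pi v(s)\|$ and $\|\psi-\Pi\psi\|$ are $O(L^{-c})$. By \eqref{eq:Pi},
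\[
\|\psi\|^2=(\psi,\psi-\Pi\psi)+(\phi,E(s,r)^*\Pi\psi)\le CL^{-c},\qquad \|E(t,s)v(s)\|\le CL^{-c}.
\]
Since $E(t,r)\phi=E(t,s)v(s)+S_h(t,s)\psi$, the claim follows.

\emph{Step 3: doubling the time.} Let $e(\sigma)=\sup_r\|E(r+\sigma,r)\|$. The composition laws give
\[
E(t,r)=E(t,s)S(s,r)+S(t,s)E(s,r)-E(t,s)E(s,r).
\]
Take $t-s=s-r=\sigma$, and apply \eqref{eq:two} to the first term and its adjoint version to the second. We obtain
\[
e(2\sigma)\le C\sigma^{-d-2}\e^{-c_2\sigma L}+e(\sigma)^2 .
\]
Let $\sigma_0=2(d+3)\log L/(c_2L)$. For $\sigma\ge\sigma_0$ and large $L$, the first term on the right is at most $\frac14\e^{-c_2\sigma L/2}$. Choose $0<c_3\le c_2/4$ with $4(d+3)c_3/c_2<c_1$. For large $L$, \eqref{eq:alg} then implies
\[
e(\sigma)\le\tfrac12\e^{-c_3\sigma L}\qquad\text{for }1/L\le\sigma\le2\sigma_0.
\]
The recursion carries this inequality from any $\sigma\ge\sigma_0$ to $2\sigma$, so it holds on all of $[1/L,1]$. For $\sigma<1/L$, the bound $e(\sigma)\le2$ suffices.
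\end{proof}

%=====================================================================
\section{Fully Discrete Approximation}
\subsection{Gauss-LTD scheme}
Let $0=t_0<\dots<t_M=1$ and $\tau_n=t_{n+1}-t_n$. Let $t_{n,l}$ and $\tau_nb_l$, $1\le l\le q$, be the Gauss-Legendre nodes and weights on $[t_n,t_{n+1}]$. The Gauss-LTD scheme seeks a grid function $V_\tau(t)$ that is continuous in $t$, is a polynomial of degree at most $q$ on each interval, and satisfies
\begin{equation}\label{eq:gauss}
V_\tau(0)=V(0),\qquad V_\tau'(t_{n,l})+A_h(t_{n,l})V_\tau(t_{n,l})=G_{n,l}\quad\text{on }\Lambda,
\end{equation}
with $G_{n,l}=g^\sharp(t_{n,l})$. The numerical solution is $u_h^n=\e^{\lambda t_n}\varpi^{-1}\cJ V_\tau(t_n)$. For $q=1$ this is the Crank-Nicolson method applied to \eqref{eq:V}.

\subsection{Stability and Convergence}
\begin{theorem}\label{thm:stab}
For all $h$, $N$, $q$, all time meshes and all $G_{n,l}$, the scheme \eqref{eq:gauss} is uniquely solvable, and
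\[
\|V_\tau(t_{n+1})\|^2+c_0\tau_n\sum_lb_l\|V_\tau(t_{n,l})\|_\cH^2\le\|V_\tau(t_n)\|^2+c_0^{-1}\tau_n\sum_lb_l\|G_{n,l}\|_{\cH'}^2 .
\]
\end{theorem}
\begin{proof}
The polynomial $(V_\tau',V_\tau)$ has degree at most $2q-1$. Hence
\[
\|V_\tau(t_{n+1})\|^2-\|V_\tau(t_n)\|^2=2\tau_n\sum_lb_l\re(V_\tau',V_\tau)(t_{n,l}).
\]
Insert \eqref{eq:gauss}, and use $b_l>0$, \eqref{eq:coer} and Young's inequality. If $V_\tau(t_n)=0$ and all $G_{n,l}=0$, the estimate shows that $V_\tau$ vanishes at $q+1$ points, hence on the whole interval. This gives unique solvability.
\end{proof}

\begin{remark}
Write $A_h=\sum_iA_{h,i}$ by directions, assigning $\lambda/d$ to each. By Theorem \ref{thm:garding}, $\re(A_{h,i}Z,Z)\ge0$, so each factor $(I+\frac\tau2A_{h,i})^{-1}(I-\frac\tau2A_{h,i})$ is a contraction on grid functions. The locally one-dimensional splitting is therefore unconditionally stable in every dimension, without the commutativity used in \cite{TZD}.
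\end{remark}

\begin{theorem}\label{thm:full}
Let (H2) hold. For a positive integer $L$ take
\[
h=1/L,\qquad N=L^2,\qquad q=L,\qquad M=4L,\qquad t_n=2^{n-M}\quad(1\le n\le M).
\]
Then for every $u_0\in L^2(Q)$ and $0\le n\le M$,
\[
\|u(t_n)-u_h^n\|_{L^2(Q)}\le C\big(1+\|u_0\|_{L^2(Q)}\big)\e^{-ct_n\sqrt N}.
\]
If $u_0\in\cA_B$, the right side can be replaced by $C\e^{-c\sqrt N}$. The total number of unknowns is $O(L^{2d+2})$.
\end{theorem}
\begin{proof}
Put $\Theta=1+\|u_0\|_{L^2(Q)}$. By Theorems \ref{thm:smooth} and \ref{thm:rough}, it suffices to prove $\|V(t_n)-V_\tau(t_n)\|\le C\Theta\e^{-cL}$.

On $\Lambda$ we have $\rho_i\le4\e^L$, so $\|V(0)\|_\cH\le CL\e^L\Theta$. On the first interval, $V-V(0)$ and $V_\tau-V(0)$ solve their respective equations with zero initial value and source $g^\sharp-A_hV(0)$. The energy estimate and Theorem \ref{thm:stab} give
\begin{equation}\label{eq:first}
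\|V(t_1)-V_\tau(t_1)\|\le Ct_1^{1/2}L\e^L\Theta\le CL(\e/4)^L\Theta .
\end{equation}

For the other intervals we use analyticity in time. By (H2), $A_h(t):\cH\to\cH'$ and $g^\sharp(t)$ are holomorphic and uniformly bounded in a fixed complex neighbourhood of $[0,1]$. For small $\vartheta>0$, the solution $V$ therefore extends holomorphically to the sector $\Sigma=\{|\arg t|<\vartheta,\ 0<|t|<1+\vartheta\}$, and \eqref{eq:coer} implies
\[
\re\big(\e^{\ii\arg t}A_h(t)Z,Z\big)\ge\tfrac12c_0\|Z\|_\cH^2\qquad(t\in\Sigma).
\]
The energy estimate along each ray gives $\int_0^{1+\vartheta}\|V(r\e^{\ii a})\|_\cH^2\dd r\le C\Theta^2$ for $|a|<\vartheta$.

Fix a closed filled ellipse $\mathcal O\subset\Sigma$ with foci $\frac12$ and $1$. For $n\ge1$, the ellipse $t_{n+1}\mathcal O$ has foci $t_n$ and $t_{n+1}$, and its distance from $\partial\Sigma$ is at least $ct_n$. The mean value inequality on discs of radius $ct_n$, followed by \eqref{eq:V}, yields
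\[
\|V(t)\|_\cH\le C\Theta t_n^{-1/2},\qquad\|V(t)-V(t_n)\|_{\cH'}\le C\Theta t_n^{1/2}\qquad(t\in t_{n+1}\mathcal O).
\]
Let $W$ interpolate $V$ at the $q+1$ Chebyshev-Lobatto points of each interval $[t_n,t_{n+1}]$, $n\ge1$. These points include the endpoints. For a function bounded and holomorphic in such an ellipse, the interpolants and their derivatives converge geometrically \cite[Theorems 8.2 and 21.1]{Tr}; the vector-valued case follows by applying linear functionals. After scaling,
\[
\|V-W\|_\cH+\|V'-W'\|_{\cH'}\le C\Theta t_n^{-1/2}\e^{-cq}\qquad\text{on }[t_n,t_{n+1}].
\]
Thus $W-V_\tau$ satisfies the collocation equations with a source of at most this size in $\cH'$. Since $\tau_n=t_n$, Theorem \ref{thm:stab} gives
\[
\|V(t_n)-V_\tau(t_n)\|^2\le\|V(t_1)-V_\tau(t_1)\|^2+CM\Theta^2\e^{-2cq}.
\]
Together with \eqref{eq:first}, this completes the proof.
\end{proof}

\subsection{Solution of the Linear Systems}
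In Theorem \ref{thm:full}, accuracy $\varepsilon$ at $t=1$ requires $L=O(|\log\varepsilon|)$. Once the weights and the discrete data are evaluated, even Gaussian elimination costs only a power of $|\log\varepsilon|$. On large grids one wants to exploit the Toeplitz structure. A Crank-Nicolson step has the form $(\mu+A_h(t))Z=F$ with $\mu=2/\tau$. For it we combine an additive Schwarz decomposition with sine transform preconditioning, which is used on uniform grids in \cite{HLNS}.

Take a real $\chi\in C_c^\infty((-1,1)^d)$ whose integer translates $\chi_k=\chi(\cdot-k)$ satisfy $\sum_k\chi_k^2=1$. For $k\in\Z^d$ with $|k|_\infty\le Y$, let $\Lambda_k=\Lambda\cap(k+(-1,1)^d)$. Let $\Delta_{i,k}$ be the second difference quotient in direction $i$ on $\Lambda_k$, with zero boundary values. Define
\[
B_k=\mu+\sum_i\rho_i(k_i)^2(I-\Delta_{i,k})^{\beta_i},\qquad \mathcal M=\sum_k\chi_kB_k^{-1}\chi_k .
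\]

\begin{theorem}\label{thm:prec}
There is $\theta>0$ such that the iteration $Z\leftarrow Z+\theta\mathcal M\big(F-(\mu+A_h(t))Z\big)$ reduces the error by a fixed factor less than one, in a norm equivalent to $\|Z\|_\mu=(\mu\|Z\|^2+\|Z\|_\cH^2)^{1/2}$. The number $\theta$, the factor and the equivalence constants are independent of $h$, $N$, $t$ and $\mu\ge0$. Each iteration costs $O(N^d\log N)$ operations.
\end{theorem}
\begin{proof}
The sine transform diagonalizes each $B_k$, and the windows $\Lambda_k$ have bounded overlap. This gives the cost.

On a line of a window, let $a<b$ be the two lattice points just outside it, so that $b-a\ge1$. The map
\[
\phi\mapsto\phi(y)-\frac{b-y}{b-a}\,\phi(2a-y)-\frac{y-a}{b-a}\,\phi(2b-y),\qquad a\le y\le b,
\]
produces functions vanishing at $a$ and $b$, and it is a left inverse of extension by zero. Both maps are uniformly bounded in the norms of order $0$ and $1$. By interpolation, $\|(I-\Delta_{i,k})^{\beta_i/2}Z\|$ and $\|\langle D_i\rangle_h^{\beta_i}Z\|$ are uniformly equivalent for $Z$ supported in $\Lambda_k$.

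The functions $\psi_k=\chi_k\,(\rho_i/\rho_i(k_i))^{\pm1}$ are uniformly bounded in $W^{1,\infty}$ and have bounded overlap. Hence the maps $\phi\mapsto(\psi_k\phi)_k$ and $(\phi_k)_k\mapsto\sum_k\psi_k\phi_k$ are bounded for the norms $\|\langle D_i\rangle_h^s\cdot\|$, with square summation over $k$. This holds for $s=0,1$ by the product rule, and for $s=\beta_i$ by interpolation. Consequently, for grid functions $Z$ and for $Z_k$ supported in $\Lambda_k$,
\[
\sum_k(B_k\chi_kZ,\chi_kZ)\le C\|Z\|_\mu^2,\qquad \Big\|\sum_k\chi_kZ_k\Big\|_\mu^2\le C\sum_k(B_kZ_k,Z_k).
\]
Since $(F,Z)=\sum_k(\chi_kF,\chi_kZ)$, the first inequality gives $|(F,Z)|^2\le C(\mathcal MF,F)\|Z\|_\mu^2$. The second, with $Z_k=B_k^{-1}\chi_kF$, gives $\|\mathcal MF\|_\mu^2\le C(\mathcal MF,F)$. Taking $F=\mathcal M^{-1}Z$ shows that $(\mathcal M^{-1}Z,Z)$ is equivalent to $\|Z\|_\mu^2$.

By \eqref{eq:coer}, in the inner product $(\mathcal M^{-1}\cdot,\cdot)$ the operator $\mathcal M(\mu+A_h)$ has norm at most $C$ and real part at least $c$. With $\theta=c/C^2$, the iteration matrix has norm at most $(1-c^2/C^2)^{1/2}$.
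\end{proof}

%=====================================================================
\section{Examples}
The following examples are analytical; no numerical experiments are reported.

\begin{example}
Let $d=1$, $K^+=1$, $K^-=0$, $f=\Gamma(1+\alpha)$ and $u_0=x^{\alpha-1}-x^\alpha$. Then $u(t)=u_0$ for all $t$.
\end{example}
On a uniform mesh with $N$ cells, scaling the first cell shows that piecewise polynomials of any fixed degree have $L^2$ error at least $cN^{1/2-\alpha}$. Since $u_0$ belongs to some $\cA_B$, the LTD scheme has error $O(\e^{-c\sqrt N})$.

\begin{example}
The coefficients $K^+=x^\alpha$ and $K^-=(1-x)^\alpha$, tested numerically in \cite{TZD}, satisfy (H1) and (H2). In two dimensions, so do
\[
K_1^+=1-tx_2,\qquad K_1^-=tx_2,\qquad K_2^+=1+x_1x_2,\qquad K_2^-=x_1^2.
\]
\end{example}
In the second case at $t=1$, the exponent obtained by freezing the coefficients on the side $x_1=0$ runs through the whole interval $[\alpha_1-1,1]$. Theorem \ref{thm:full} applies with, for instance, $f=1$ and $u_0$ the indicator function of any measurable set.

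\begin{example}
For every subspace $X\subset L^2(Q)$ of dimension $n\ge1$, there is $u_0\in\cA_1$ with $\operatorname{dist}(u_0,X)\ge\exp(-Cn^{1/(2d)})$.
\end{example}
To see this, let $R$ be the least integer with $R^{2d}>n$. The functions $\prod_l\sin(\pi j_ly_l/R)$, $1\le j_l\le R^2$, span a space of dimension $R^{2d}$. Choose a nonzero $u_0$ in this space orthogonal to $X$, and scale it so that its coefficients have $\ell^1$ norm $\e^{-\pi R}$. Then $|\partial_y^\nu u_0|\le(\pi R)^{|\nu|}\e^{-\pi R}\le|\nu|!$. Orthogonality of the sines on $[0,R]^d$ gives
\[
\operatorname{dist}(u_0,X)^2=\|u_0\|_{L^2(Q)}^2\ge\omega(R)^d(R/2)^dR^{-2d}\e^{-2\pi R}\ge\e^{-CR}.
\]
The LTD scheme uses $n=(2N+1)^d$. Hence, on the data class of Theorem \ref{thm:smooth}(2), no fixed space of the same dimension has a better uniform-in-time rate, apart from the values of the constants.

%=====================================================================
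\section{Conclusion}
On the logistic grid, resolving the boundary singularities is compatible with exact Toeplitz structure. For two-sided space fractional diffusion with variable coefficients on a box, this gives unconditionally stable schemes whose accuracy is proved from the data alone. The spatial rate is algebraic of any order for smooth data. For analytic coefficients and sources it is root-exponential at positive times, even when the initial value is only square integrable. The proofs use the product structure of the domain and the hypothesis (H1). Curved domains and discontinuous coefficients are not covered by the convergence theorems, and the constants are not claimed to be uniform as $\alpha_i$ tends to $1$ or $2$.

\end{document}
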